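# A Short Proof That Three Plane Spanning Paths Can Be Packed into a Point Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kindermann, Kratochvíl, Liotta and Valtr proved that any ten or more points in the plane, no three on a line, admit three edge-disjoint plane straight-line spanning paths. Their proof uses a two-path theorem with arbitrary starting points on the convex hull, a structure theorem on halving lines, and a separate construction for wheel configurations. We give a short, self-contained proof that needs none of the three. It sorts the points around one extreme point, inspects the middle of this order, and compares two greedy zig-zag paths.

## 1. Introduction

Take $n$ points in the plane in general position, that is, with no three collinear. A straight-line path through all of them is a *plane spanning path* if it does not cross itself. We look for several such paths with no edge in common; different paths may cross each other.

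For points in convex position, a construction of Bernhart and Kainen [4] gives $\lfloor n/2\rfloor$ paths. For arbitrary sets of at least four points, Aichholzer et al. [2] found two paths and asked for a third. Kindermann, Kratochvíl, Liotta and Valtr [7] answered this question.

**Theorem 1 ([7]).** *Every set of $n\ge 10$ points in general position in the plane has three pairwise edge-disjoint plane spanning paths.*

Our contribution is a simpler proof of Theorem 1. We keep the scheme of [7], in which one path alternates between two halves of the set and the other two are glued from paths inside the halves. Two new observations remove most of the work.

- It suffices to glue at points that are *equal or adjacent* on the hull of each half. The original construction of [2] already handles such starting points. This makes the general two-path theorem [7, Theorem 2] and its four auxiliary lemmas unnecessary.
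- When $n$ is even and the easy cases fail, one of two explicit zig-zag paths works. This replaces the analysis of halving lines and the iteration around the hull in [7, Theorem 3], as well as the construction for wheels [7, Proposition 1].

Theorem 1 belongs to the study of packings in complete geometric graphs. For plane spanning trees, Biniaz and García [5] showed that $\lfloor n/3\rfloor$ can always be packed. For paths, three is to our knowledge still the best general lower bound. Antić et al. [3] study one or two plane spanning paths that must use or avoid a given edge, building on the two-path theorem of [7].

**Paper organization.** Section 2 fixes notation and treats zig-zag paths. Section 3 outlines the argument and says which steps come from earlier work. Section 4 constructs two paths, Section 5 proves Theorem 1, and Section 6 closes with open questions.

## 2. Preliminaries

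All point sets are finite and in general position. We write $pq$ for a segment, $\overline{pq}$ for its line, and $\mathrm{CH}(X)$ for the convex hull of $X$. Paths are written as sequences of vertices, and $\circ$ denotes concatenation. "Above" and "below" are meant strictly. If the points of $X$ have distinct $x$-coordinates, the leftmost and rightmost points split the boundary of $\mathrm{CH}(X)$ into the *upper hull* and the *lower hull*, and they belong to both.

A partition $(A,B)$ of a set $S$ is a *balanced separated partition* if a line strictly separates $A$ from $B$ and their sizes differ by at most one. A *zig-zag path* for it is a plane spanning path of $S$ all of whose edges join $A$ to $B$. A *link* is a segment $ab$, with $a\in A$ and $b\in B$, that meets $\mathrm{CH}(A)\cup \mathrm{CH}(B)$ only in $a$ and $b$.

Zig-zag paths come from the greedy rule of Hershberger and Suri [6] and Abellanas et al. [1]. Fix a vertical line $\ell$. If a set $W$ has points on both sides of $\ell$ and none on it, its *top bridge* is the edge of $\mathrm{CH}(W)$ that crosses $\ell$ highest. All other points of $W$ lie below the line of this edge.

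Let $X$ and $Y$ be nonempty sets on opposite sides of $\ell$, with $|Y|\le|X|\le|Y|+1$. Take points alternately from $X$ and $Y$, beginning with $X$. At each step, take the end of the top bridge of the remaining points that lies on the required side; when one point is left, take it. Call the resulting sequence $G(X,Y)$.

**Lemma 1 ([1, 6]).** *If $z_0\in\ell$ lies above the top bridge of $X\cup Y$, then $z_0\circ G(X,Y)$ is a plane path. In particular, every balanced separated partition has a zig-zag path.*

*Proof.* Let $G(X,Y)=z_1,\dots,z_N$. For $1\le i<N$, let $W_i=\{z_i,\dots,z_N\}$ and let $\lambda_i$ be the line of its top bridge. We claim that $z_{i-1}$ lies above $\lambda_i$. For $i=1$ this is the hypothesis.

For $i>1$, let the top bridge $z_{i-1}y$ of $W_{i-1}$ cross $\ell$ at $c$. All of $W_i\setminus\{y\}$ lies below $\lambda_{i-1}$, so the top bridge of $W_i$ crosses $\ell$ below $c$. Thus $c$ is above $\lambda_i$, while $y\in W_i$ is not. Since $c$ lies between $y$ and $z_{i-1}$, the claim follows.

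As $z_i\in\lambda_i$, the edge $z_{i-1}z_i$ meets $\mathrm{CH}(W_i)$ only in $z_i$. This hull contains all later edges, so the path is plane. For the last assertion, make the separating line vertical and drop $z_0$. ∎

## 3. Approach overview

Let $(A,B)$ be a balanced separated partition with a zig-zag path $Z$, and fix one hull edge of $A$ and one of $B$. If $Z$ misses two links between the ends of these edges, we glue two further paths along those links (Lemmas 2 and 3). If all four segments between the ends are links, a local change to $Z$ frees two of them (Lemma 4). The gluing and the local change are taken from [7, Lemmas 6–8].

As in [7], we then examine the middle points of the angular order around an extreme point. For odd $n$, Lemma 4 finishes the proof at once; this condenses the corresponding argument of [7]. For even $n$, either Lemma 4 applies or we learn enough to control the order in which the greedy rule takes the three middle points. In that case we name three links and two zig-zag paths, and show that one of the paths misses two of the links.

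## 4. Two edge-disjoint plane spanning paths with equal or adjacent starting points

The next lemma is a special case of [7, Theorem 2]; see also [3, Lemma 3]. We prove it directly with the construction of Aichholzer et al. [2]. The reduction of $s=t$ to $s\ne t$ follows [7].

**Lemma 2.** *Let $|X|\ge5$, and let $s,t$ be equal or adjacent vertices of $\mathrm{CH}(X)$. Then $X$ has two edge-disjoint plane spanning paths that start at $s$ and at $t$, respectively. If $s\neq t$, both can be chosen to avoid $st$.*

*Proof.* Let $s\ne t$, and for now also allow $|X|=4$. List $X\setminus\{s\}$ in angular order around $s$ as $t=q_1,\dots,q_r$, and put $h=\lfloor r/2\rfloor$. A line through $s$ separates $X_1=\{q_1,\dots,q_h\}$ from $X_2=\{q_{h+1},\dots,q_r\}$. Rotate the plane so that this line is vertical and $s$ lies above $\mathrm{CH}(X\setminus\{s\})$. By Lemma 1, $P=s\circ G(X_2,X_1)$ is plane.

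The two paths
$$q_1,\dots,q_h,\,s,\,q_{h+1},\dots,q_r\qquad\text{and}\qquad q_1,\dots,q_h,\,s,\,q_r,\dots,q_{h+1}$$
are also plane. Indeed, their edges $q_iq_{i+1}$ lie in different wedges between consecutive rays from $s$, and their edges at $s$ run along these rays. Since $q_{h+1}\neq q_r$, one of the two avoids the first edge of $P$; call it $Q$. All other edges of $P$ join $X_1$ to $X_2$, and no edge of $Q$ does. So $P$ and $Q$ are edge-disjoint. The edge $st$ is used only if $h=1$, that is, if $|X|=4$.

Now let $s=t$. The hull of $X\setminus\{s\}$ has an edge $s't'$ whose line separates $s$ from the interior of that hull. This set has at least four points, so we can take the two paths on it that start at $s'$ and $t'$. Prepend $s$ to both. ∎

## 5. Three edge-disjoint plane spanning paths

Throughout this section, $S$ has $n\ge10$ points. Both parts of a balanced separated partition of $S$ therefore have at least five points.

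**Lemma 3.** *Let $(A,B)$ be a balanced separated partition of $S$, and let $aa'$ and $bb'$ be edges of $\mathrm{CH}(A)$ and $\mathrm{CH}(B)$. Let $e\neq f$ be links between $\{a,a'\}$ and $\{b,b'\}$. Then $S$ has two edge-disjoint plane spanning paths whose only edges between $A$ and $B$ are $e$ and $f$. If $e$ and $f$ have no common end, both paths can be chosen to avoid $aa'$ and $bb'$.*

*In particular, if some zig-zag path misses $e$ and $f$, then $S$ has three edge-disjoint plane spanning paths.*

*Proof.* Apply Lemma 2 in $A$ and in $B$, with the ends of $e$ and $f$ as starting points. Join by $e$ the two paths chosen for its ends, and join the other two by $f$. The results are plane because the two hulls are disjoint and a link meets them only in its ends. ∎

**Lemma 4.** *Let the points of $S$ have distinct $x$-coordinates, and let $(A,B)$ be a balanced separated partition with $A$ entirely to the left of $B$. Let $a$ and $b$ be vertices of the lower hulls of $A$ and $B$. Suppose that some point of $A$ to the left of $a$ and some point of $B$ to the right of $b$ lie below $\overline{ab}$. Then $S$ has three edge-disjoint plane spanning paths.*

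*The same holds with "upper" and "above" in place of "lower" and "below".*

*Proof.* By reflection, it suffices to treat lower hulls. Let $a'$ be the left neighbor of $a$, and $b'$ the right neighbor of $b$, on the respective lower hulls. No point of $A$ lies below $\overline{aa'}$, so the hypothesis forces $a'$ to lie below $\overline{ab}$. The same goes for $b'$. Hence the slopes of $a'a$, $ab$, $bb'$ decrease in this order.

It follows that $b,b'$ lie below the lower supporting line $\overline{aa'}$ of $A$, and $a,a'$ lie below the lower supporting line $\overline{bb'}$ of $B$. So all four segments between $\{a,a'\}$ and $\{b,b'\}$ are links, and the convex quadrilateral $a'abb'$ contains no other point of $S$.

Take a zig-zag path $Z$. If it misses two of the four links, Lemma 3 applies. Otherwise, since the four links form a cycle, $Z$ contains exactly three of them. They form a subpath $x,y,x',y'$ with $\{x,x'\}=\{a,a'\}$ and $\{y,y'\}=\{b,b'\}$. Replace this subpath by $x,x',y,y'$, and call the resulting path $Z^*$.

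An edge of $Z$ crossing $xx'$ would enter the empty triangle $xyx'$. It could not leave through $xy$ or $yx'$, because $Z$ is plane. It could not end at $y$, which already has two edges. Thus no edge of $Z$ crosses $xx'$, and likewise none crosses $yy'$. These two new edges are disjoint, so $Z^*$ is plane.

The path $Z^*$ misses the links $xy$ and $x'y'$, which have no common end. Its only edges inside $A$ or $B$ are $aa'$ and $bb'$. Lemma 3, applied to these two links, supplies two more paths edge-disjoint from $Z^*$. ∎

*Proof of Theorem 1.* Suppose that $S$ is a counterexample.

**Normal form.** We first use a standard projective map to turn an angular order into a left-to-right order. Choose coordinates so that a hull vertex $u$ is the origin and all other points have $y<0$. On this half-plane, the map $(x,y)\mapsto(-x/y,-1/y)$ preserves the orientation of every triple. It sends the rays from $u$, in counterclockwise order, to vertical rays in left-to-right order.

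Replace $S\setminus\{u\}$ by its image $p_1,\dots,p_{n-1}$, numbered from left to right. Replace $u$ by *any* point above all the lines $\overline{p_ip_j}$. Each triple $u,p_i,p_j$ with $i<j$ is counterclockwise both before and after, so no orientation has changed. Orientations determine which segments cross, so the new set, again called $S$, is a counterexample too. We may therefore place $u$ on any vertical line, provided it is high enough. The angular order around $u$ is always $p_1,\dots,p_{n-1}$.

**The middle points.** Put $m=\lfloor n/2\rfloor$ and
$$A=\{p_1,\dots,p_m\},\qquad R=\{p_{m+1},\dots,p_{n-1}\},\qquad B=R\cup\{u\}.$$
For now, place $u$ to the right of $p_{n-1}$. We apply Lemma 4 to the rightmost point $p_m$ of $A$ and the leftmost point $p_{m+1}$ of $B$. Since $u$ lies above $\overline{p_mp_{m+1}}$, the upper version shows that no point of $A$ lies above this line. The lower version then shows that no point of $B$ lies below it. Hence
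$$p_1,\dots,p_{m-1}\text{ lie below }\overline{p_mp_{m+1}},\quad\text{and}\quad p_{m+2},\dots,p_{n-1}\text{ lie above it.}\tag{1}$$
The mirror image of $S$ in a vertical line is also a counterexample in normal form. So (1) remains true when each $p_i$ is replaced by $p_{n-i}$.

**Case 1: $n=2m+1$.** The mirrored form of (1) says that $p_{m+2},\dots,p_{n-1}$ lie below $\overline{p_mp_{m+1}}$. This contradicts (1).

**Case 2: $n=2m$.** Write $a=p_{m-1}$, $v=p_m$ and $b=p_{m+1}$. The mirrored form of (1) says that
$$\text{all points of }R\text{ lie below }\overline{av},\quad\text{and}\quad p_1,\dots,p_{m-2}\text{ lie above it.}\tag{2}$$
In particular, $a$ is a vertex of the lower hull of $A$. By Lemma 4 for $a$ and $b$, at least one of the sets $\{p_1,\dots,p_{m-2}\}$ and $\{p_{m+2},\dots,p_{n-1}\}$ lies entirely above $\overline{ab}$. Mirroring exchanges these two sets, and (2) holds for the mirrored counterexample as well. So we may assume that
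$$\text{all points of }R\setminus\{b\}\text{ lie above }\overline{ab}.\tag{3}$$

Now move $u$ to a vertical line $\ell$ strictly between $v$ and $b$. The partition $(A,B)$ is still separated. Let $v'$ be the neighbor of $v$ on the upper hull of $A$, and consider the segments $uv$, $uv'$ and $vb$.

Each of them meets $\mathrm{CH}(A)$ only in an end, since $u$ and $b$ lie to the right of the rightmost point $v$ of $A$, and $u$ lies above $\overline{vv'}$. By the angular order around $u$, the line $\overline{ub}$ separates $A$ from $R\setminus\{b\}$. So $ub$ is an edge of $\mathrm{CH}(B)$, and each of the three segments meets $\mathrm{CH}(B)$ only in an end. They are therefore links between $\{v,v'\}$ and $\{u,b\}$. As $S$ is a counterexample, Lemma 3 gives:
$$\text{every zig-zag path for }(A,B)\text{ contains at least two of }uv,\ uv',\ vb.\tag{4}$$

Consider the paths
$$Z=u\circ G(A,R)\qquad\text{and}\qquad Z'=p_1\circ u\circ G(A\setminus\{p_1\},R).$$
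Both are zig-zag paths for $(A,B)$, by Lemma 1 and because $p_1u$ is an edge of $\mathrm{CH}(S)$.

**Claim.** *If either of these paths contains $vb$, then it ends with $v,b,a$.*

By (2), $v$ lies above every segment $ar$ with $r\in R$. No such segment can be the top bridge while $v$ remains, so $v$ is taken before $a$. If $v$ and $b$ are consecutive, then $b$ is also taken before $a$. By (3), $b$ lies below every segment $ar$ with $r\in R\setminus\{b\}$, so $b$ cannot be taken while $a$ and such a point $r$ remain. Hence $b$ is the last point of $R$ on the path. By alternation, at most one vertex follows $b$. This vertex is $a$, and $v$ comes just before $b$. This proves the claim.

The path $Z'$ ends in $R$, so it misses $vb$ by the claim. By (4), it contains $uv$. Thus $v$ is the first point of $G(A\setminus\{p_1\},R)$, which means that $v$ is an end of the top bridge of $\{p_2,\dots,p_{n-1}\}$. In particular, no segment between two of these points passes above $v$.

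The path $Z$ has only one edge at $u$, so it contains $vb$ by (4). By the claim, it ends with $v,b,a$. Since $m\ge5$, the point $p_2$ is none of these three, so it is taken while $v$ remains. At that moment the top bridge is a segment $p_2r$ with $r\in R$, and this segment passes above $v$. This contradiction completes the proof. ∎

## 6. Conclusion

The proof uses only the greedy zig-zag rule, angular orders and one local exchange of edges. The threshold $n\ge10$ comes from Lemma 2, which needs five points in each half. Kindermann et al. [7] report a computation by Scheucher showing that three paths also exist for $n=7,8,9$. It would be good to have a short proof by hand for these values.

The main open question is whether every sufficiently large point set has four edge-disjoint plane spanning paths, or a number of them that grows with $n$.

## References

[1] M. Abellanas, J. García-López, G. Hernández-Peñalver, M. Noy, P. A. Ramos. Bipartite embeddings of trees in the plane. *Discrete Applied Mathematics* 93 (1999), 141–148.

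[2] O. Aichholzer, T. Hackl, M. Korman, M. van Kreveld, M. Löffler, A. Pilz, B. Speckmann, E. Welzl. Packing plane spanning trees and paths in complete geometric graphs. *Information Processing Letters* 124 (2017), 35–41.

[3] T. Antić, A. Džuklevski, J. Fiala, J. Kratochvíl, G. Liotta, M. Saghafian, M. Saumell, J. Zink. Edge-constrained Hamiltonian paths on a point set. arXiv:2511.22526.

[4] F. Bernhart, P. C. Kainen. The book thickness of a graph. *Journal of Combinatorial Theory, Series B* 27 (1979), 320–331.

[5] A. Biniaz, A. García. Packing plane spanning trees into a point set. *Computational Geometry* 90 (2020), 101653.

[6] J. Hershberger, S. Suri. Applications of a semi-dynamic convex hull algorithm. *BIT* 32 (1992), 249–267.

[7] P. Kindermann, J. Kratochvíl, G. Liotta, P. Valtr. Three edge-disjoint plane spanning paths in a point set. In *Graph Drawing and Network Visualization (GD 2023)*. Full version: arXiv:2306.07237, whose numbering we follow.
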